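\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assump}{Assumption}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\J}{\mathcal J}
\newcommand{\err}{\mathfrak e}
\newcommand{\norm}[1]{\|#1\|}
\numberwithin{equation}{section}

\title{Sharp Lifetimes and Phase Large Deviations for Waves and Patterns Driven by Spatially-Extended Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a stochastic evolution equation, with noise of size $\epsilon$, near a stable manifold of waves or patterns. The time taken to leave a tube of radius $\kappa$ about the manifold is known to exceed $\exp(C\kappa^2\epsilon^{-2})$ with high probability, for an unspecified constant $C$. We determine the exact exponent, with quantitative upper and lower bounds that are uniform from $\kappa\simeq\epsilon$ up to a small fixed radius. If the noise coefficient is smooth and the semigroup is quasi-contractive, the two bounds agree up to a power of $\kappa/\epsilon$. The equation need not be a gradient flow, and the noise may be multiplicative, degenerate or cylindrical. When the manifold is periodic and the phase diffusion is nondegenerate, we prove a joint large deviation principle for the occupation measure and the rotation rate of the phase. Conditionally on survival, it holds on every time scale longer than $\epsilon^{-2}$, with no upper restriction on the time.
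\end{abstract}

\section{Introduction}

A stable wave or pattern responds to weak noise in two ways. Its position wanders slowly, and after a very long time a rare fluctuation deforms its shape. This paper gives sharp descriptions of both effects for the equation
\begin{equation}\label{main}
du_t=[Au_t+f(u_t)]\,dt+\epsilon B(t,u_t)\,dW_t
\end{equation}
in a Hilbert space, where the drift has a stable manifold of fixed points $\{\varphi_\alpha\}_{\alpha\in\R^m}$. Near the manifold one writes $u_t=\varphi_{\beta_t}+v_t$, with $\beta_t$ the variational phase \cite{IM,M} and $v_t$ the amplitude. Let $\eta$ be the first time that $\norm{v_t}$ reaches $\kappa$.

Our starting point is the two long-time theorems of MacLaurin \cite{M}. The first, \cite[Theorem 5.1]{M}, bounds $\PP(\eta\le T)$ by $T\exp(-C\kappa^2\epsilon^{-2})$ and leaves the optimal constant open. The second, \cite[Theorem 6.1]{M}, concerns periodic manifolds. For a fixed tolerance $\delta$, it approximates the time averages of the phase at the time $\exp(C_\delta\epsilon^{-2})$ by those of a diffusion on a torus. We improve both.
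\begin{itemize}
\item The exact exponent is $\J(\kappa)\epsilon^{-2}$, where $\J(\kappa)$ is the least control energy needed to reach amplitude $\kappa$. It satisfies $\J(\kappa)=\kappa^2/(2\lambda_*)+O(\kappa^3)$, with $\lambda_*$ the largest transverse variance of the linearized equation. The relative error in the exponent is $O(h^{-1}\sqrt{\log h})$, where $h=\kappa/\epsilon$ (Theorem \ref{thm:exit}).
\item If $B$ has a Lipschitz derivative and the semigroup of $A$ is quasi-contractive, then
\[
\PP(\eta\le T)\le(1+T)\,h^{C}e^{-\J(\kappa)/\epsilon^2}.
\]
For a suitable starting point, exit occurs within time $C\log h$ with probability at least $h^{-C}e^{-\J(\kappa)/\epsilon^2}$. If moreover we are in the periodic setting of \cite[Section 6]{M}, then for every initial phase (Theorem \ref{thm:life})
\[
\epsilon^{C}e^{\J(\kappa)/\epsilon^2}\le\E\eta\le\epsilon^{-C}e^{\J(\kappa)/\epsilon^2}.
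\]
\item In the periodic setting we estimate the joint Laplace transform of the occupation measure and the displacement of the phase, conditionally on $\eta>T$, for \emph{all} $T$ (Theorem \ref{thm:laplace}). This gives a large deviation principle of speed $\epsilon^2T$, an ergodic theorem with tolerance $\epsilon^a$ for any $a<1$, and a central limit theorem (Corollary \ref{cor:phase}).
\end{itemize}

Stability on exponentially long time scales has also been proved by Hamster and Hupkes \cite{HH} for traveling waves, and by van Winden \cite{vW} in Banach spaces with noncommutative symmetry. These are one-sided estimates that do not identify the exponent. In finite dimensions, Berglund and Gentz \cite{BG03} obtained two-sided estimates for thin tubes about slow manifolds, using the covariance of the linearization.

The quantity $\J$ is the quasipotential barrier of Freidlin and Wentzell \cite{FW}. In infinite dimensions their theory gives the logarithm of the exit time from a fixed domain up to an error $o(\epsilon^{-2})$; see \cite{SS,BGL}, and \cite{GSS} for shrinking neighborhoods of a fixed point. Exact prefactors are known for gradient SPDEs with additive noise \cite{BG13} and for classes of finite-dimensional elliptic diffusions \cite{LMN}. We do not compute the prefactor. However, we know of no earlier result that reduces the error to $O(\log\epsilon^{-1})$ for a general class of non-gradient equations in infinite dimensions. We do not assume that the optimal exit path exists, or that it is unique or nondegenerate.

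The diffusion limit of the phase on the time scale $\epsilon^{-2}$ goes back to Katzenberger \cite{K}, and the long-time phase shift of oscillators was found by Giacomin, Poquet and Shapira \cite{GPS}. The result closest to Section \ref{sec:erg} is that of Adams and MacLaurin \cite{AM}, who prove convergence in probability of the time averages for $\epsilon^{-2}\ll T\le\exp(C\epsilon^{-2})$. They also allow manifolds that carry a nontrivial flow, and nonlinearities defined on a Banach subspace, which we do not treat. Conditioning on survival was used by Adams \cite{A} to construct quasi-ergodic measures at fixed noise strength, and by van den Bosch, Hamster and Hupkes \cite{BHH} to expand the wave speed.

Our exit estimates use F\"ollmer's representation of a conditioned Wiener process as a controlled one \cite{F,L}. This is closely related to the Bou\'e--Dupuis formula \cite{BD}, from which Bai, Feng and Zhao \cite{BFZ} derive exponential tail bounds for SPDEs. To obtain polynomial accuracy we compare the \emph{mean} of the conditioned solution with the deterministic solution driven by the \emph{mean} control. The error is of second order, and the variance of the control pays for it. Reductions of this mean-field type appear in the nonlinear large deviations of Chatterjee and Dembo \cite{CD} and Eldan \cite{El}. Section \ref{sec:erg} uses the method of perturbed test functions (see \cite{FK}), with the quadratic approximation of the isochronal phase from \cite{M} as corrector.

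Section \ref{sec:setup} contains the assumptions and Section \ref{sec:ex} some examples. Section \ref{sec:phase} defines the phase and studies the controlled equation. Section \ref{sec:stab} treats the exit time, and Section \ref{sec:erg} the statistics of the phase.

\medskip
\noindent\textit{Notation:} $H$ is a real separable Hilbert space. The symbol $\norm\cdot$ denotes its norm, the operator norm, the $L^2$ norm in time of a control $g$, and the supremum norm of a continuous path. The Hilbert--Schmidt norm is $\norm\cdot_{HS}$. On $\R^m\times H$ we use $|(\alpha,x)|=|\alpha|+\norm x$. A subscript after a comma denotes a derivative in $\alpha$. Positive constants $c,C$ may change from line to line, and depend only on the coefficients of \eqref{main} unless we say otherwise.

\section{Problem Setup}\label{sec:setup}

Let $W$ be a cylindrical Wiener process on $H$. An equation on an affine space $\varphi_0+H$, as needed for fronts, is reduced to one on $H$ by subtracting $\varphi_0$.

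\subsection{General Assumptions}

Assumptions \ref{a1}--\ref{a3} hold throughout.

\begin{assump}\label{a1}
$A$ generates a $C_0$-semigroup $P_t$. The map $f:H\to H$ is $C^2$, and $Df$ and $D^2f$ are bounded and Lipschitz.
\end{assump}

Let $U_\alpha(t)$ be the semigroup generated by $\mathcal L_\alpha=A+Df(\varphi_\alpha)$.

\begin{assump}\label{a2}
$A\varphi_\alpha+f(\varphi_\alpha)=0$ for all $\alpha\in\R^m$. There are uniformly bounded vectors $\psi^i_\alpha$, $1\le i\le m$, with
\[
\langle\psi^i_\alpha,\varphi_{\alpha,j}\rangle=\delta_{ij},\qquad \mathcal L_\alpha\varphi_{\alpha,i}=0,\qquad\mathcal L_\alpha^*\psi^i_\alpha=0.
\]
The first two derivatives of $\varphi_\alpha$ and $\psi^i_\alpha$ in $\alpha$ are bounded and Lipschitz. Write $\psi_\alpha w=(\langle\psi^i_\alpha,w\rangle)_{i\le m}$, $\Pi_\alpha w=w-\sum_i\langle\psi_\alpha^i,w\rangle\varphi_{\alpha,i}$ and $V_\alpha(t)=U_\alpha(t)\Pi_\alpha$. Then $\norm{V_\alpha(t)}\le\mathfrak ce^{-bt}$ for constants $\mathfrak c\ge1$ and $b>0$.
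\end{assump}

\begin{assump}\label{a3}
$B(t,u)\in\mathcal L(H)$ is strongly measurable, bounded, and Lipschitz in $u$ uniformly in $t$. There are $\mathfrak z\in(0,1/2)$ and a finite function $\mathfrak k$, with $\int_0^Tt^{-2\mathfrak z}\mathfrak k(t)^2dt<\infty$ for all $T$, such that
\begin{equation}\label{HS}
\norm{P_tB(s,u)}_{HS}\le\mathfrak k(t),\qquad\norm{P_t(B(s,u)-B(s,u'))}_{HS}\le\mathfrak k(t)\norm{u-u'}.
\end{equation}
The noise is not purely tangential to the manifold: that is,
\[
\lambda_*:=\sup_{\alpha,\ 0\le s<t}\norm{K_\alpha^{s,t}}^2>0,\quad\text{where}\quad K^{s,t}_\alpha g=\int_s^tV_\alpha(t-q)B(q,\varphi_\alpha)g_q\,dq
\]
acts on $L^2([s,t];H)$.
\end{assump}

This is the framework of \cite{M}, except that no symmetry group is needed. We have added the condition $\lambda_*>0$, and the second bound in \eqref{HS}, which is the usual condition for well-posedness and is also imposed in \cite{AM}. Equation \eqref{main} has a unique continuous mild solution, which is a strong Markov process \cite[Chapters 7 and 9]{DZa}. The next two assumptions are used only where stated.

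\begin{assump}\label{a4}
$\norm{P_t}\le e^{\omega t}$ for some $\omega$. The map $u\mapsto B(t,u)\in\mathcal L(H)$ has a Fr\'echet derivative that is Lipschitz, uniformly in $t$.
\end{assump}

\begin{assump}\label{a5}
$B$ does not depend on $t$. The vectors $\varphi_\alpha$ and $\psi^i_\alpha$ are $2\pi$-periodic in each coordinate of $\alpha$. The matrix $\mathcal H_{ij}(\alpha)=\langle B^*(\varphi_\alpha)\psi^i_\alpha,B^*(\varphi_\alpha)\psi^j_\alpha\rangle$ is invertible for every $\alpha$.
\end{assump}

\subsection{Preliminary Estimates}

Fix a time step $\tau$ with $\mathfrak ce^{-b\tau}\le1/8$. There is $\bar{\mathfrak k}\in L^2(0,\infty)$ such that
\begin{equation}\label{Vlip}
\begin{gathered}
\norm{V_\alpha(t)-V_\beta(t)}\le Ce^{-bt/2}|\alpha-\beta|,\qquad\norm{V_\alpha(t)B(s,\varphi_\alpha)}_{HS}\le\bar{\mathfrak k}(t),\\
\norm{V_\alpha(t)B(s,\varphi_\alpha)-V_\beta(t)B(s,\varphi_\beta)}_{HS}\le\bar{\mathfrak k}(t)|\alpha-\beta|.
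\end{gathered}
\end{equation}
The first bound is Duhamel's formula for the exponentially stable semigroups $V_\alpha(t)+e^{-bt}(I-\Pi_\alpha)$, whose generators differ by operators of norm $O(|\alpha-\beta|)$. For $t\le\tau$ the other two follow from $U_\alpha(t)=P_t+\int_0^tU_\alpha(t-q)Df(\varphi_\alpha)P_q\,dq$. This identity also gives \eqref{HS} for $U_\alpha(t)$, $t\le\tau$, with $C(1+\mathfrak k)$ in place of $\mathfrak k$. For $t>\tau$ use $V_\alpha(t)=V_\alpha(t-\tau)U_\alpha(\tau)$.

The following two lemmas are standard; see \cite{BP} and \cite{F,L} respectively.

\begin{lemma}\label{lem:conv}
Let $W$ be any cylindrical Wiener process and $u$ any continuous adapted process. On an interval $[s,s+t_\circ]$ with $t_\circ\le\tau$, the stochastic convolution $\zeta_t=\epsilon\int_s^tP_{t-q}B(q,u_q)\,dW_q$ is centered and satisfies
\[
\PP(\norm\zeta>\epsilon y)\le C\exp(-cy^2t_\circ^{-2\mathfrak z}).
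\]
\end{lemma}
\begin{proof}
Let $Y_t=\int_s^t(t-q)^{-\mathfrak z}P_{t-q}B(q,u_q)\,dW_q$. The Burkholder--Davis--Gundy inequality gives $\norm{Y_t}_{L^p}\le C\sqrt p$. By factorization, $\zeta_t$ is a constant multiple of $\epsilon\int_s^t(t-q)^{\mathfrak z-1}P_{t-q}Y_q\,dq$. H\"older's inequality then bounds the $L^p$ norm of $\norm\zeta$ by $C\epsilon\sqrt p\,t_\circ^{\mathfrak z}$ for $p\ge2/\mathfrak z$. Apply Markov's inequality and optimize over $p$.
\end{proof}

\begin{lemma}\label{lem:follmer}
Let $\mathcal A$ be an event of positive probability that is determined by the increments of $W$ on $[s,t]$, and let $\Q=\PP(\cdot\mid\mathcal A)$. There is a predictable $g$ such that $\tilde W=W-\epsilon^{-1}\int_s^\cdot g_q\,dq$ is a cylindrical Wiener process under $\Q$, and
\[
\E^\Q\norm g^2\le2\epsilon^2\log(1/\PP(\mathcal A)).
\]
\end{lemma}
\begin{proof}
Represent the martingale $M_q=\PP(\mathcal A\mid\mathcal F_q)$ as $dM=\langle k,dW\rangle$. It is positive $\Q$-almost surely, and Girsanov's theorem gives the first claim with $g=\epsilon k/M$. By It\^o's formula,
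\[
d\log M_q=\epsilon^{-1}\langle g_q,d\tilde W_q\rangle+\tfrac12\epsilon^{-2}\norm{g_q}^2dq.
\]
Localize, take expectations under $\Q$, and use $\log M\le0$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Reaction-Diffusion Systems and Neural Fields}

Let $H$ be a Sobolev space of order greater than $d/2$ on the $d$-dimensional torus. Let $A$ be a Laplacian with constant advection, or a bounded operator. Let $f$ be a smooth reaction term, or such a term convolved with an integrable kernel. Let $B(u)=\sigma(u)\mathcal Q$, with $\sigma$ a smooth function and $\mathcal Q$ Hilbert--Schmidt. Suppose that the translates of a smooth stationary solution satisfy Assumption \ref{a2}. They form a bounded set, so we may cut off $f$ and $B$ by a smooth function of $\norm u^2$ without changing the solution before $\eta$. Assumptions \ref{a1}--\ref{a4} then hold, provided that $\lambda_*>0$. Many such patterns are described in \cite[Section 3]{M}.

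\subsection{The Constant $\lambda_*$ and the Prefactor}

If $B$ does not depend on time, then
\[
\lambda_*=\sup_\alpha\Big\|\int_0^\infty V_\alpha(t)B(\varphi_\alpha)B^*(\varphi_\alpha)V^*_\alpha(t)\,dt\Big\|.
\]
When $B=I$ and $\mathcal L_\alpha$ is self-adjoint with spectral gap $b$, this equals $1/(2b)$, and so $\J(\kappa)=b\kappa^2+O(\kappa^3)$.

The power of $h$ in our upper bound cannot be removed. Take $H=\R\times\R^n$, with $d\beta=\epsilon\,dW^0$ and $dv=-v\,dt+\epsilon\,dW$. Then $\J(\kappa)=\kappa^2$. At $t=\log h$ the Gaussian vector $v_t$ already satisfies $\PP(\norm{v_t}\ge\kappa)\ge ch^{n-2}e^{-h^2}$.

\section{The Phase and the Controlled Dynamics}\label{sec:phase}

\subsection{Variational Phase}

The derivative in $d$ of $\psi_{\alpha+d}(\varphi_\alpha+w-\varphi_{\alpha+d})$ is $-I+O(\norm w+|d|)$. Hence there is $\delta_0>0$, independent of $\alpha$, such that for $\norm w\le\delta_0$ this function has a unique small zero $d=d(\alpha,w)$, and
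\begin{equation}\label{dbound}
|d(\alpha,w)|\le2|\psi_\alpha w|.
\end{equation}
Put $\chi(\alpha,w)=(\alpha+d,\varphi_\alpha+w-\varphi_{\alpha+d})$. By the implicit function theorem, the first two derivatives of $\chi$ are bounded and Lipschitz. The difference $\chi(\alpha,w)-(\alpha+\psi_\alpha w,\Pi_\alpha w)$ vanishes at $w=0$, together with its first derivatives.

Given their initial values, a continuous path $u_t$ therefore has unique continuous \emph{coordinates} $(\beta_t,v_t)$ such that
\[
u_t=\varphi_{\beta_t}+v_t,\qquad\psi_{\beta_t}v_t=0,
\]
until $\norm{v_t}$ reaches $\delta_0/2$. They equal $\chi(\beta_s,u_t-\varphi_{\beta_s})$ for as long as $u_t-\varphi_{\beta_s}$ remains small. This $\beta_t$ is the variational phase of \cite{M}.

\subsection{One Time Step}

Let $0<t-s\le\tau$. For $\alpha\in\R^m$, $x\in H$, $g\in L^2([s,t];H)$ and $\zeta\in C([s,t];H)$, let $w$ solve
\begin{equation}\label{step}
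w_{t'}=P_{t'-s}\Pi_\alpha x+\int_s^{t'}P_{t'-q}\{f(\varphi_\alpha+w_q)-f(\varphi_\alpha)+B(q,\varphi_\alpha+w_q)g_q\}\,dq+\zeta_{t'}.
\end{equation}
Define $\Psi(\alpha,x;g,\zeta)=\chi(\alpha,w_t)$. The solution of the linearized equation is
\[
\ell_{t'}=V_\alpha(t'-s)x+\zeta_{t'}+\int_s^{t'}U_\alpha(t'-q)\{B(q,\varphi_\alpha)g_q+Df(\varphi_\alpha)\zeta_q\}\,dq.
\]
In the rest of this section $r$ is smaller than a constant that depends only on the coefficients.

\begin{lemma}\label{lem:step}
The following hold on the convex set $\{\norm x,\norm g,\norm\zeta\le r\}$.
\begin{itemize}
\item[(i)] $\norm w\le Cr$, and $w$ and $\Psi$ are $C$-Lipschitz in $(\alpha,x,g,\zeta)$.
\item[(ii)] $\Psi=(\alpha+\psi_\alpha\ell_t,\Pi_\alpha\ell_t)+\mathcal N$, where $|\mathcal N|\le Cr^2$ and $\mathcal N$ is $Cr$-Lipschitz.
\item[(iii)] Under Assumption \ref{a4}, for fixed $g$, the derivative of $\Psi$ in $(\alpha,x,\zeta)$ is $C$-Lipschitz.
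\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from Gronwall's inequality. With $F_\alpha(w)=f(\varphi_\alpha+w)-f(\varphi_\alpha)-Df(\varphi_\alpha)w$, we have
\begin{equation}\label{wl}
w_t-\ell_t=\int_s^tU_\alpha(t-q)\{F_\alpha(w_q)+(B(q,\varphi_\alpha+w_q)-B(q,\varphi_\alpha))g_q\}\,dq.
\end{equation}
By (i), this has size $Cr^2$ and is $Cr$-Lipschitz in the data. The same is true of $\chi(\alpha,w_t)-(\alpha+\psi_\alpha w_t,\Pi_\alpha w_t)$, which proves (ii). Under Assumption \ref{a4}, the right side of \eqref{step} has a bounded Lipschitz derivative in $(\alpha,x,\zeta,w)$. Its linearization in $w$ is a Volterra equation with a uniformly bounded solution operator. So (iii) follows from the implicit function theorem.
\end{proof}

We note two consequences. Write $\Psi=(\alpha',x')$. On a full step, $t-s=\tau$,
\begin{equation}\label{contract}
\norm{x'}\le\tfrac14\norm x+C(\norm g+\norm\zeta).
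\end{equation}
If $\zeta$ is the stochastic convolution of Lemma \ref{lem:conv}, its contribution to $\ell_t$ is $\epsilon\int_s^tU_\alpha(t-q)B(q,u_q)\,dW_q$. Since $\psi_\alpha U_\alpha=\psi_\alpha$, in that case
\begin{equation}\label{psil}
\psi_\alpha\ell_t=\int_s^t\psi_\alpha B(q,\varphi_\alpha)g_q\,dq+\epsilon\int_s^t\psi_\alpha B(q,u_q)\,dW_q.
\end{equation}

\subsection{Comparison of Paths}

The \emph{grid} of an interval $[s,t]$ is the partition $s=t_0<\dots<t_N=t$ whose steps have length $\tau$, except that the last may be shorter. Let $\Psi_n$ be the map $\Psi$ on $[t_n,t_{n+1}]$.

A \emph{chain of size $r$} consists of points $z_n=(\alpha_n,x_n)\in\R^m\times H$, $0\le n\le N$, and a control $g\in L^2([s,t];H)$, with $\norm{x_n}\le r$ and $\norm g\le r$. Its \emph{defects} are
\[
e_n=|z_{n+1}-\Psi_n(z_n;g,0)|.
\]
An \emph{orbit} is a chain with $x_0=0$ and no defects. It records the coordinates of the mild solution of
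\begin{equation}\label{skeleton}
\dot y=Ay+f(y)+B(\cdot,y)g,\qquad y_s=\varphi_{\alpha_0}.
\end{equation}
By \eqref{contract}, each $\alpha_0$ and each small $g$ generate an orbit of size $C\norm g$, whatever the length of the interval. The map $\alpha_0\mapsto\alpha_N$ is a bounded continuous perturbation of the identity, so it is onto by Brouwer's theorem. Thus \emph{there is an orbit with any given small control and any given final phase}. Matching phases at the final time makes the next estimate uniform in $N$.

\begin{lemma}\label{lem:compare}
Let $(z,g)$ be a chain and $(\bar z,\bar g)$ an orbit on the same grid, both of size $r$. Write $\Delta$ for their difference. For $\theta\in[1/2,3/4]$ put
\[
\mathcal E=|\Delta\alpha_N|+\theta^N\norm{x_0}+\max_n\theta^{N-n}e_n.
\]
Then, for every $n$ and every $\beta$ with $|\beta-\bar\alpha_N|\le r$,
\begin{align}
\theta^{N-n}|\Delta z_n|&\le C(\mathcal E+\norm{\Delta g}),\label{cmp1}\\
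\norm{\Delta x_N-K_\beta^{s,t}\Delta g}&\le C(\mathcal E+r\norm{\Delta g}).\label{cmp2}
\end{align}
\end{lemma}
\begin{proof}
Let $X=\max_n\theta^{N-n}|\Delta z_n|$ and $Y=C(rX+\norm{\Delta g}+\mathcal E)$. Lemma \ref{lem:step}(ii) gives
\[
|\Delta\alpha_{n+1}-\Delta\alpha_n|\le\theta^{n-N}Y,\qquad\norm{\Delta x_{n+1}}\le\tfrac18\norm{\Delta x_n}+\theta^{n-N}Y,
\]
with $\mathfrak c$ in place of $1/8$ on the last step. Sum the first inequality backwards from $N$, and iterate the second forwards from $0$. Both series are geometric, because $1/8<\theta<1$. We obtain $X\le C(\mathcal E+Y)$, which is \eqref{cmp1} for small $r$.

Next, $|\bar\alpha_n-\beta|\le Cr(N-n+1)$. So Lemma \ref{lem:step}(ii) and \eqref{cmp1} give
\begin{gather*}
\Delta x_{n+1}=V_\beta(t_{n+1}-t_n)\Delta x_n+K_\beta^{t_n,t_{n+1}}\Delta g+b_n,\\
\norm{b_n}\le C(N-n+1)\theta^{n-N}(\mathcal E+r\norm{\Delta g}).
\end{gather*}
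On iterating, $b_n$ is multiplied by an operator of norm at most $C8^{n-N}$. Summation gives \eqref{cmp2}.
\end{proof}

\subsection{The Barrier}

Define $\J(\kappa)$ to be the infimum of $\frac12\norm g^2$ over all $\alpha_0$, $s<t$ and $g$ for which the amplitude of \eqref{skeleton} reaches norm $\kappa$ by time $t$. Let $R(r)$ be the supremum of $\norm{x_N}$ over all orbits, on all intervals, with $\norm g\le r$.

\begin{lemma}\label{lem:R}
For small $0\le r\le r'$,
\begin{equation}\label{Rlip}
R(r')-R(r)=(r'-r)\big(\sqrt{\lambda_*}+O(r')\big).
\end{equation}
Hence $R$ has a bi-Lipschitz inverse $\rho$ near $0$, and
\[
\J(\kappa)=\tfrac12\rho(\kappa)^2=\frac{\kappa^2}{2\lambda_*}+O(\kappa^3).
\]
\end{lemma}
\begin{proof}
Compare an orbit with the constant orbit at its final phase. By \eqref{cmp2}, $x_N=K^{s,t}_{\alpha_N}g+O(\norm g^2)$. Since $\alpha_N$ and $g$ can be prescribed freely, $R(r)=\sqrt{\lambda_*}\,r+O(r^2)$.

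Now let $r>0$, and take two orbits with the same final phase and controls $g$ and $(r'/r)g$, where $\norm g\le r$. By \eqref{cmp2} and the preceding expansion, their final amplitudes satisfy
\[
x_N'=(r'/r)x_N+O(r'(r'-r)).
\]
Either orbit can be chosen first. Therefore $R(r')=(r'/r)R(r)+O(r'(r'-r))$, which gives \eqref{Rlip}. The remaining claims follow from the definitions.
\end{proof}

\subsection{Forced Paths and Their Means}

A \emph{forced path} is a continuous path $u$ with coordinates, together with a control $g$ and continuous functions $\zeta_n$, such that on each step of the grid
\[
u_t=P_{t-t_n}u_{t_n}+\int_{t_n}^tP_{t-q}\{f(u_q)+B(q,u_q)g_q\}\,dq+\zeta_n(t).
\]
Write $z_n=(\alpha_n,x_n)=(\beta_{t_n},v_{t_n})$. The path has \emph{size $r$} if every $x_n$, and every total forcing $\zeta_n+\int_{t_n}^\cdot P_{\cdot-q}B(q,u_q)g_q\,dq$, has norm at most $r$. We do not require $g$ itself to be small.

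Let $\bar g$ be any control with $\norm{\bar g}\le r$. A forced path of size $r$ satisfies
\begin{equation}\label{reforce}
z_{n+1}=\Psi_n(z_n;\bar g,\zeta_n'),\qquad\zeta_n'=\zeta_n+\int_{t_n}^\cdot P_{\cdot-q}B(q,u_q)(g_q-\bar g_q)\,dq,
\end{equation}
where $\norm{\zeta_n'}\le Cr$. Thus $(z,\bar g)$ is a chain with
\begin{equation}\label{defect}
e_n\le C\norm{\zeta_n'}\le C(\norm{\zeta_n}+\norm{g-\bar g}).
\end{equation}
These defects are of first order. Taking the mean reduces them to second order.

\begin{lemma}\label{lem:mean}
Suppose that Assumption \ref{a4} holds. Consider a random forced path of size $r$ on a fixed grid, with $\E\zeta_n=0$ for all $n$. Let $\bar z$ be an orbit of size $r$ with control $\bar g=\E g$ and final phase $\E\alpha_N$. Then
\[
\norm{\E x_N-\bar x_N}\le C\sigma^2,
\]
where
\[
\sigma^2=\E\norm{g-\bar g}^2+\E|\alpha_N-\bar\alpha_N|^2+\max_n\E\norm{\zeta_n}^2+(9/16)^N\E\norm{x_0}.
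\]
\end{lemma}
\begin{proof}
Let $\theta=3/4$. By \eqref{defect} and \eqref{cmp1}, with the maximum in $\mathcal E$ bounded by a sum,
\[
\E\norm{\zeta_n'}^2\le C\sigma^2,\qquad\E|z_n-\bar z_n|^2\le C\theta^{2(n-N)}\sigma^2.
\]
Let $\bar u$ be the solution of \eqref{skeleton} that belongs to $\bar z$. On the $n$th step, $\norm{u-\bar u}\le C(|z_n-\bar z_n|+\norm{\zeta_n'})$ by Lemma \ref{lem:step}(i). Since $\zeta_n$ and $g-\bar g$ are centered,
\[
\E\zeta_n'=\E\int_{t_n}^\cdot P_{\cdot-q}\big(B(q,u_q)-B(q,\bar u_q)\big)(g_q-\bar g_q)\,dq.
\]
The Cauchy--Schwarz inequality gives $\norm{\E\zeta_n'}\le C\theta^{n-N}\sigma^2$.

Now expand \eqref{reforce} about $(\E z_n,\E\zeta_n')$, using Lemma \ref{lem:step}(iii). The linear term has mean zero, so
\[
|\E z_{n+1}-\Psi_n(\E z_n;\bar g,\E\zeta_n')|\le C\theta^{2(n-N)}\sigma^2.
\]
Therefore $(\E z,\bar g)$ is a chain with defects at most $C\theta^{2(n-N)}\sigma^2$. It has the same control and final phase as $\bar z$. Apply \eqref{cmp1} with $\theta^2=9/16$ in place of $\theta$.
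\end{proof}

\section{Sharp Long-Time Stability}\label{sec:stab}

Write $\PP_{s,\alpha}$ for the law of the solution started from $\varphi_\alpha$ at time $s$. Put $\eta=\inf\{t\ge s:\norm{v_t}\ge\kappa\}$ and $h=\kappa/\epsilon$, and define
\[
\err(h)=\begin{cases}\log h&\text{if Assumption \ref{a4} holds},\\ h\sqrt{\log h}&\text{otherwise.}\end{cases}
\]
By Lemma \ref{lem:R}, $\J(\kappa)/\epsilon^2$ is comparable to $h^2$, so $\err(h)$ is of lower order in either case.

\begin{theorem}\label{thm:exit}
There are $\kappa_0,h_0,C>0$ such that the following hold whenever $h_0\epsilon\le\kappa\le\kappa_0$. For all $s,\alpha$ and $T\ge0$,
\begin{equation}\label{upper}
\PP_{s,\alpha}(\eta\le s+T)\le(1+T)\exp\big(-\J(\kappa)\epsilon^{-2}+C\err(h)\big).
\end{equation}
There exist $s$ and $\alpha$ such that
\begin{equation}\label{lower}
\PP_{s,\alpha}(\eta\le s+C\log h)\ge\exp\big(-\J(\kappa)\epsilon^{-2}-C\err(h)\big).
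\end{equation}
\end{theorem}

\begin{theorem}\label{thm:life}
Suppose also that Assumption \ref{a5} holds, and put $\err'=\err(h)+\log\epsilon^{-1}$. The constants can be chosen so that, for every $\alpha$,
\begin{equation}\label{life}
\big|\log\E_{0,\alpha}\eta-\J(\kappa)\epsilon^{-2}\big|\le C\err'.
\end{equation}
Moreover, for $T\ge C\epsilon^{-2}$,
\begin{equation}\label{tail}
\PP_{0,\alpha}(\eta>T)\le\exp\big(-Te^{-\J(\kappa)\epsilon^{-2}-C\err'}\big).
\end{equation}
\end{theorem}

In the proofs $\J=\J(\kappa)$ and $\rho=\rho(\kappa)$. We decrease $\kappa_0$ and increase $h_0$ finitely many times without comment. Let $N_h$ be the least integer with $(3/4)^{N_h}\le h^{-1}$.

\subsection{Proof of the Upper Bound}

Take the initial time to be $0$, to lighten the notation. Fix an integer $j\ge0$, and put $s=\max(0,j-N_h)\tau$. We estimate events concerning a time $t\in(j\tau,(j+1)\tau]$. By the Markov property, we may start at time $s$ from deterministic coordinates $(\alpha_0,x_0)$ with $\norm{x_0}<\kappa$, and with $x_0=0$ if $s=0$. The grid of $[s,t]$ has a fixed number $N\le N_h+1$ of steps, and
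\begin{equation}\label{memory}
(3/4)^N\norm{x_0}\le\epsilon,\qquad(9/16)^N\norm{x_0}\le\epsilon^2/\kappa.
\end{equation}

Let $\mathcal T$ be the event that the stochastic convolution has norm at most $C_1\kappa$ on each step of $[s,(j+1)\tau]$. By Lemma \ref{lem:conv} we can fix $C_1$ so that $\PP(\mathcal T^c)\le e^{-\J/\epsilon^2}$.

Given an event $\mathcal A\subset\mathcal T$, take $\Q$, $g$ and $\tilde W$ from Lemma \ref{lem:follmer}. Let $\zeta_n$ be the stochastic convolutions with respect to $\tilde W$. Under $\Q$ the solution is, up to time $\eta$, a forced path of size $C\kappa$ with control $g$. Indeed its total forcing is the convolution with respect to $W$. Put
\[
Y=\epsilon+\sum_n(3/4)^{N-n}\norm{\zeta_n},
\]
where the norms are taken over full steps. By Lemma \ref{lem:conv}, $\E^\Q Y^2\le C\epsilon^2$.

\begin{proof}[Proof of \eqref{upper} without Assumption \ref{a4}]
Take $\mathcal A=\mathcal T\cap\{j\tau<\eta\le(j+1)\tau\}$, which we may assume has positive probability. For an outcome with $\norm g\le\rho$, compare the path on $[s,\eta]$ with an orbit that has the same control and final phase. By \eqref{cmp1}, \eqref{defect} and \eqref{memory},
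\[
\kappa\le R(\norm g)+CY.
\]
By \eqref{Rlip} this implies $\rho\le\norm g+CY$, which is also true when $\norm g>\rho$. Taking norms in $L^2(\Q)$, we obtain
\[
\rho\le\epsilon\sqrt{2\log(1/\PP(\mathcal A))}+C\epsilon.
\]
Hence $\PP(\mathcal A)\le\exp(-\J\epsilon^{-2}+Ch)$. Add $\PP(\mathcal T^c)$ and sum over $j\le T/\tau$.
\end{proof}

\begin{lemma}\label{lem:fixed}
Under Assumption \ref{a4}, for every $t\ge0$,
\[
\PP\big(\eta>t,\ \norm{v_t}\ge\kappa-\epsilon/h\big)\le h^Ce^{-\J/\epsilon^2}.
\]
\end{lemma}
\begin{proof}
The event is empty for $t=0$. For $t>0$ we use the setting above and intersect the event with $\mathcal T$.

We first divide it into polynomially many pieces. On it, $|\alpha_N-\alpha_0|\le CN\kappa$, so the possible final phases are covered by $h^C$ balls of radius $\epsilon$. Let $\beta$ be the center of one of them. By \eqref{Vlip}, $\norm{K_\beta^{s,t}}_{HS}\le C$. So there is an orthogonal projection $\pi$ of rank at most $k$ such that
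\[
\norm{(I-\pi)K_\beta^{s,t}}^2\le C/k.
\]
The integer $k$ is fixed below, and the constants until then do not depend on it. Cover the possible values of $\pi x_N$ by $(3h)^k$ balls of radius $\epsilon$. Let $\mathcal A$ be the piece on which $\alpha_N$ and $\pi x_N$ lie in specified balls. It suffices to prove that $\PP(\mathcal A)\le Ce^{-\J/\epsilon^2}$.

We may assume that $\PP(\mathcal A)\ge e^{-\J/\epsilon^2}$, so that $\E^\Q\norm g^2\le\rho^2$. Put
\[
\bar g=\E^\Q g,\qquad\varsigma^2=\E^\Q\norm{g-\bar g}^2,\qquad\bar\kappa=R(\norm{\bar g})\le\kappa.
\]
Let $\bar z$ be an orbit with control $\bar g$ and final phase $\E^\Q\alpha_N$. Lemma \ref{lem:mean} and \eqref{memory} give $\norm{\E^\Q x_N}\le\bar\kappa+C(\varsigma^2+\epsilon^2/\kappa)$. Since also $\norm{\E^\Q x_N}\le\kappa$,
\begin{equation}\label{meanx}
\norm{\E^\Q x_N}^2\le\bar\kappa^2+C(\kappa\varsigma^2+\epsilon^2).
\end{equation}

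We next bound the variance of $x_N$. If $\norm g\le\sqrt\kappa$, then $(z,g)$ is a chain of size $C\sqrt\kappa$ with defects at most $C\norm{\zeta_n}$. So \eqref{cmp2} gives
\[
\norm{(I-\pi)(x_N-\bar x_N)}\le CY+C(k^{-1/2}+\sqrt\kappa)\norm{g-\bar g}.
\]
If $\norm g>\sqrt\kappa$ the same bound holds, because then $\norm{g-\bar g}\ge\sqrt\kappa/2$, while $\norm{x_N-\bar x_N}\le2\kappa$. As $\pi x_N$ lies in a ball of radius $\epsilon$, it follows that
\begin{equation}\label{varx}
\E^\Q\norm{x_N-\E^\Q x_N}^2\le C\epsilon^2+C(k^{-1}+\kappa)\varsigma^2.
\end{equation}

On $\mathcal A$ we have $\norm{x_N}^2\ge\kappa^2-2\epsilon^2$. Adding \eqref{meanx} and \eqref{varx}, and using \eqref{Rlip}, we obtain
\[
\rho^2-\norm{\bar g}^2\le C(\kappa^2-\bar\kappa^2)\le C\epsilon^2+C(k^{-1}+\kappa)\varsigma^2.
\]
Choose $k$ and $\kappa_0$ so that the coefficient of $\varsigma^2$ is at most $1$. Then
\[
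\rho^2-C\epsilon^2\le\norm{\bar g}^2+\varsigma^2=\E^\Q\norm g^2\le2\epsilon^2\log(1/\PP(\mathcal A)),
\]
as required.
\end{proof}

\begin{proof}[Proof of \eqref{upper} under Assumption \ref{a4}]
Divide time into intervals $[t,t+t_\circ]$ of length $t_\circ=h^{-3/\mathfrak z}\le h^{-6}$. Suppose that $\eta>t$ and that the stochastic convolution $\zeta$ on this interval satisfies $\norm\zeta\le\kappa$. Put $\alpha=\beta_t$. By \eqref{wl}, for $t'$ in the interval,
\[
u_{t'}-\varphi_\alpha=U_\alpha(t'-t)v_t+O(\kappa^2t_\circ+\norm\zeta).
\]
Here $\norm{U_\alpha(q)}\le e^{Cq}$ by Assumption \ref{a4}, and $\psi_\alpha U_\alpha(q)v_t=0$. So \eqref{dbound} gives
\[
\norm{v_{t'}}\le\norm{v_t}+C(\kappa t_\circ+\norm\zeta).
\]
Consequently $\eta\in(t,t+t_\circ]$ requires either the event of Lemma \ref{lem:fixed}, or $\norm\zeta\ge c\epsilon/h$. By Lemma \ref{lem:conv}, the latter has probability at most $Ce^{-ch^4}\le e^{-\J/\epsilon^2}$. Sum over at most $1+T/t_\circ$ intervals.
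\end{proof}

\subsection{Proof of the Lower Bound}

\begin{lemma}\label{lem:optimal}
There is an orbit $(z^*,g^*)$ with $N\le N_h$ steps such that $c\kappa\le\norm{g^*}\le\rho$, $\norm{x_N^*}\ge\kappa-C\epsilon^2/\kappa$, and
\begin{equation}\label{decay}
\norm{x_n^*}+\norm{g^*}_{L^2[t_0,t_n]}\le C\kappa2^{(n-N)/2}+C\epsilon,\qquad0\le n\le N.
\end{equation}
If $B$ does not depend on time, one can take $t_0=0$ and $N=N_h$.
\end{lemma}
\begin{proof}
Choose an orbit with $\norm g\le\rho$ and $\norm{x_N}\ge\kappa-\kappa h^{-2}$. Its restriction to $[t_n,t_N]$ is a chain without defects. Replace that restriction by an orbit on $[t_n,t_N]$ with the same control and final phase. By \eqref{cmp1} with $\theta=1/2$, the final amplitude changes by at most $C\kappa2^{n-N}$. Since $2^{-N_h}\le h^{-2}$, such a replacement, if one is needed, gives an orbit $z^*$ with $N\le N_h$ and $\norm{x^*_N}\ge\kappa-C\kappa h^{-2}$.

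Apply the same replacement to $z^*$. By \eqref{Rlip},
\[
\norm{g^*}_{L^2[t_n,t_N]}\ge\rho-C\kappa(h^{-2}+2^{n-N}).
\]
Hence $\norm{g^*}^2_{L^2[t_0,t_n]}\le C\kappa^2(h^{-2}+2^{n-N})$. Also $\norm{x^*_n}\le C\norm{g^*}_{L^2[t_0,t_n]}$. This gives \eqref{decay} and the lower bound on $\norm{g^*}$. If $B$ does not depend on time, we may prepend steps with zero control and shift the time.
\end{proof}

The next proposition contains \eqref{lower}.

\begin{proposition}\label{prop:lower}
There are $s$ and $\alpha^*$ such that \eqref{lower} holds for the initial coordinates $z_0=(\alpha^*,0)$. If $B$ does not depend on time and $K$ is fixed, one can arrange that it holds whenever $|z_0-(\alpha^*,0)|\le K\epsilon$, with constants depending on $K$.
\end{proposition}
\begin{proof}
Take the orbit of Lemma \ref{lem:optimal}, and put $s=t_0$, $\alpha^*=\alpha_0^*$, $\hat g=g^*/\norm{g^*}$ and $L=\sqrt{\log h}$. Let $\PP^*$ be the measure under which $W^*=W-\epsilon^{-1}\int g^*$ is a Wiener process, and let $\xi=\int\langle\hat g,dW^*\rangle$. For any event $\mathcal B$ and $y\ge0$, Girsanov's theorem gives
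\begin{equation}\label{CM}
\PP(\mathcal B)\ge e^{-\J/\epsilon^2-Chy}\,\PP^*(\mathcal B\cap\{\xi\le y\}).
\end{equation}
Let $\zeta_n^*$ be the stochastic convolutions with respect to $W^*$. Let
\[
\mathfrak m_n=\int_{t_n}^{t_{n+1}}\psi_{\alpha_n}B(q,u_q)\,dW_q^*,
\]
with $\mathfrak m_n=0$ if the phase is undefined at $t_n$. For a large constant $C_2$, define
\[
\mathcal G=\Big\{\max_n\norm{\zeta_n^*}\le C_2\epsilon L,\quad\max_n\Big|\sum_{i<n}\mathfrak m_i\Big|\le C_2L\Big\},
\]
and put $\mathcal G_a=\mathcal G\cap\{a\le\xi\le a+h^{-1}\}$.

\emph{Step 1: $\PP^*(\mathcal G_a)\ge c/h$ for all $a\in[0,1]$.} By \eqref{decay} there is $n_0\ge0$ with $N-n_0\le C$ and $\norm{\hat g}^2_{L^2[t_0,t_{n_0}]}\le1/2$. Consider the event that the partial sums of $\mathfrak m_i$ up to time $t_{n_0}$ are bounded by $C\sqrt N\le CL$, and that the part of $\xi$ accumulated by that time lies in $[-2,2]$. By the inequalities of Doob and Chebyshev, it has probability at least $1/2$. The rest of $\xi$ is an independent centered Gaussian with variance in $[1/2,1]$. So, conditionally on this event, $\xi\in[a,a+h^{-1}]$ with probability at least $c/h$.

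Outside an event of probability $h^{-2}$, every $\epsilon^{-1}\norm{\zeta_n^*}$ and every $|\mathfrak m_n|$ is at most $CL$. This follows from Lemma \ref{lem:conv} and the exponential martingale inequality. Since $N-n_0\le C$, the claim follows.

\emph{Step 2: on $\mathcal G$, $X:=\max_n|z_n-z_n^*|\le C\epsilon L$.} Let
\[
r_n=\norm{x_n}+\norm{x_n^*}+\norm{g^*}_{L^2[t_n,t_{n+1}]}+\norm{\zeta_n^*}.
\]
By \eqref{contract}, \eqref{decay} and induction, the coordinates are defined throughout, and $r_n\le C\kappa2^{(n-N)/2}+C\epsilon L$. As $NL/h\to0$, we have $\sum_nr_n\le C\kappa$. Lemma \ref{lem:step}(ii) and \eqref{psil} give, for $\Delta z=z-z^*$,
\begin{align*}
|\Delta\alpha_{n+1}-\Delta\alpha_n-\epsilon\mathfrak m_n|&\le Cr_n(X+\norm{\zeta^*_n}),\\
\norm{\Delta x_{n+1}}&\le\tfrac18\norm{\Delta x_n}+C\kappa X+C\epsilon L,
\end{align*}
with $\mathfrak c$ in place of $1/8$ on the last step. Thus $X\le C\epsilon L+C\kappa X$, which proves the claim.

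\emph{Step 3: conclusion without Assumption \ref{a4}.} Carry out the construction above with $\kappa'=\kappa+C_3\epsilon L$ in place of $\kappa$. If $C_3$ is large, Step 2 shows that $\norm{x_N}\ge\kappa$ on $\mathcal G_0$. By \eqref{Rlip}, $\J(\kappa')\le\J(\kappa)+C\kappa\epsilon L$. Now \eqref{CM} and Step 1 give \eqref{lower}.

\emph{Step 4: conclusion under Assumption \ref{a4}.} Return to the radius $\kappa$. Take $a=C_4L^2/h$, which is at most $1$ for large $h$, and let $\mathcal A=\mathcal G_a\cap\{\eta>t_N\}$. We claim that $\PP^*(\mathcal A)\le h^{-2}$ if $C_4$ is large. Given this, Step 1 and \eqref{CM} yield
\[
\PP(\eta\le t_N)\ge(c/h-h^{-2})\,e^{-\J/\epsilon^2-C(C_4L^2+1)},
\]
which is \eqref{lower}.

Suppose that the claim fails. Apply Lemma \ref{lem:follmer} to $W^*$ and $\Q=\PP^*(\cdot\mid\mathcal A)$, and call the resulting drift $g^\circ$. Put $\bar g^\circ=\E^\Q g^\circ$. Then
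\begin{equation}\label{gcirc}
\E^\Q\norm{g^\circ}^2\le4\epsilon^2L^2,\qquad\langle\bar g^\circ,\hat g\rangle_{L^2}=\epsilon\,\E^\Q\xi\ge\epsilon a.
\end{equation}
Under $\Q$ the solution is a forced path of size $C\kappa$, with control $g^*+g^\circ$ and centered stochastic convolutions.

Let $z^-$ be an orbit with control $g^*-\bar g^\circ$ and final phase $2\alpha_N^*-\E^\Q\alpha_N$. Toss a fair coin to choose between the solution under $\Q$ and the deterministic path of $z^-$. The resulting random forced path has mean control $g^*$ and mean final phase $\alpha_N^*$. By Step 2 and \eqref{gcirc}, and since $x_0=0$ or $N=N_h$, it has $\sigma^2\le C\epsilon^2L^2/\kappa$. Lemma \ref{lem:mean}, with $\bar z=z^*$, therefore gives
\[
\kappa-C\epsilon^2/\kappa\le\norm{x_N^*}\le\tfrac12\kappa+\tfrac12R(\norm{g^*-\bar g^\circ})+C\epsilon^2L^2/\kappa.
\]
By \eqref{Rlip}, $\norm{g^*-\bar g^\circ}^2\ge\rho^2-C\epsilon^2L^2$, with $C$ independent of $C_4$. But \eqref{gcirc} implies that
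\[
\norm{g^*-\bar g^\circ}^2\le\rho^2-2\norm{g^*}\epsilon a+4\epsilon^2L^2\le\rho^2-(cC_4-4)\epsilon^2L^2.
\]
This is a contradiction for large $C_4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:life}}

It remains to show that the phase can reach $\alpha^*$ at polynomial cost.

\begin{lemma}\label{lem:hit}
Suppose that Assumption \ref{a5} holds, that $\epsilon$ is small, and that $M=\lceil\epsilon^{-2}\rceil$. There are constants $K,C$ with the following property. If $\norm{x_0}\le\kappa_0$ and $|\alpha_0-\alpha^*|\le2\pi\sqrt m$, then with probability at least $\epsilon^C$ the coordinates are defined on $[0,M\tau]$ and $|z_M-(\alpha^*,0)|\le K\epsilon$.
\end{lemma}
\begin{proof}
We imitate a Brownian bridge by a bounded feedback control $g$. Let $\Q$ be the measure under which $\tilde W=W-\epsilon^{-1}\int g$ is a Wiener process. Define $\zeta_n$ and $\mathfrak m_n$ as before, with respect to $\tilde W$. Put
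\[
y_n=\frac{\alpha_n-\alpha^*}{M-n+1}.
\]
For a constant $K_0\ge1$, call $n$ \emph{regular} if $|y_i|\le K_0\epsilon$ and $\norm{\zeta_i}\le\sqrt\epsilon$ for all $i<n$. If $n<M$ is regular and $|y_n|\le K_0\epsilon$, use on the $n$th step the constant control
\[
g=-\tau^{-1}(\psi_{\alpha_n}B(\varphi_{\alpha_n}))^*\mathcal H(\alpha_n)^{-1}y_n.
\]
Otherwise use $g=0$. By \eqref{contract}, $z_n$ is defined for regular $n$.

Let $r_i=\norm{x_i}+K_0\epsilon+\norm{\zeta_i}$ if $i$ is regular, and $r_i=0$ otherwise. By \eqref{contract} again, the $L^4(\Q)$ norm of $r_i$ is at most $C(4^{-i}+K_0\epsilon)$. If $i+1$ is regular, then Lemma \ref{lem:step}(ii) and \eqref{psil} give $\alpha_{i+1}=\alpha_i-y_i+\epsilon\mathfrak m_i+O(r_i^2)$. Equivalently,
\[
y_{i+1}=y_i+\frac{\epsilon\mathfrak m_i+O(r_i^2)}{M-i}.
\]
Let $Y_n$ be the maximum of $|y_i|$ over regular $i\le n$. Since $|y_0|\le C\epsilon^2$, Doob's inequality gives
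\begin{equation}\label{bridge}
\norm{Y_n}_{L^2(\Q)}\le\frac{C\epsilon}{\sqrt{M-n+1}}+CK_0^2\epsilon^2\Big(1+\log\frac{M+1}{M-n+1}\Big),
\end{equation}
with $C$ independent of $K_0$.

Choose $K_0$ large and then $\epsilon$ small. With $\Q$-probability at least $3/4$ we then have $Y_M\le K_0\epsilon$ and $\norm{\zeta_i}\le\sqrt\epsilon$ for all $i<M$. On this event every index is regular, and $|\alpha_M-\alpha^*|\le K_0\epsilon$. Together with the moment bound on $x_M$, this shows that the event $\mathcal B$ in the lemma has $\Q(\mathcal B)\ge1/2$ for large $K$.

Since $1+\log y\le2\sqrt y$, the right side of \eqref{bridge} is at most $C\epsilon(M-n+1)^{-1/2}$ once $K_0$ is fixed. So the relative entropy satisfies
\[
\mathrm{Ent}(\Q|\PP)=\tfrac12\epsilon^{-2}\E^\Q\norm g^2\le C\log M.
\]
The entropy inequality $\Q(\mathcal B)\log(1/\PP(\mathcal B))\le\mathrm{Ent}(\Q|\PP)+\log2$ completes the proof.
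\end{proof}

By periodicity, $\alpha^*$ in Proposition \ref{prop:lower} may be shifted by $2\pi\mathbb Z^m$. Combine that proposition with Lemma \ref{lem:hit}. From any point of the tube, exit occurs within a time $T_1\le C\epsilon^{-2}$ with probability at least $p_1=\exp(-\J\epsilon^{-2}-C\err')$. The Markov property gives $\PP(\eta>nT_1)\le(1-p_1)^n$. This proves \eqref{tail} and the upper bound on $\E\eta$ in \eqref{life}. For the lower bound, choose $T$ so that the right side of \eqref{upper} equals $1/2$, and use $\E\eta\ge T/2$. \qed

\section{Long-Time Large Deviations of the Phase}\label{sec:erg}

In this section Assumption \ref{a5} holds; Assumption \ref{a4} is not needed. Fix $\kappa\le\kappa_0$ and $a\in(0,1)$, and allow constants to depend on them. The solution starts on the manifold at time $0$.

Let $\gamma_t=\Theta(\beta_t,v_t)$, where $\Theta$ is any measurable map with $|\Theta(\alpha,x)-\alpha|\le C\norm x$. This includes the variational phase. It also includes, inside the tube, the isochronal phase of \cite{M}, which is the limit of $\alpha_n$ under the noiseless flow. Indeed that flow satisfies $\norm{x_n}\le4^{-n}\norm{x_0}$ and $|\alpha_{n+1}-\alpha_n|\le C\norm{x_n}^2$, by Lemma \ref{lem:step}.

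Define $\R^m$-valued quadratic forms on $H$ by
\begin{gather*}
\mathfrak n_\alpha(w)=\tfrac12\psi_\alpha D^2f(\varphi_\alpha)[w,w],\qquad\mathfrak q_\alpha(w)=\int_0^\infty\mathfrak n_\alpha(V_\alpha(t)w)\,dt,\\
Q^i_\alpha(w)=\mathfrak q^i_\alpha(w)+\sum_j\langle\psi^j_\alpha,w\rangle\langle\psi^i_{\alpha,j},w\rangle-\frac12\sum_{j,k}\langle\varphi_{\alpha,j},\psi^i_{\alpha,k}\rangle\langle\psi^j_\alpha,w\rangle\langle\psi^k_\alpha,w\rangle.
\end{gather*}
For an orthonormal basis $\{\mathsf e_j\}$ of $H$, put $\mathcal V(\alpha)=\sum_jQ_\alpha(B(\varphi_\alpha)\mathsf e_j)$. By \eqref{Vlip} the sum converges absolutely, and $\mathcal V$ is Lipschitz. The limiting diffusion of \cite[Section 6]{M} has generator
\[
\mathcal D=\mathcal V\cdot\nabla+\tfrac12\sum_{i,j}\mathcal H_{ij}\partial_i\partial_j.
\]
Let $P_*$ be its invariant probability measure on the torus $\mathcal S=\R^m/2\pi\mathbb Z^m$.

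For a Lipschitz function $G$ on $\mathcal S$ and $p\in\R^m$, write
\[
\varrho=\varrho(G,p)=\sup|G|+\mathrm{Lip}(G)+|p|.
\]
Let $\Lambda(G,p)$ be the principal eigenvalue of the operator $\phi\mapsto e^{-p\cdot\alpha}(\mathcal D+G)(e^{p\cdot\alpha}\phi)$ on $\mathcal S$. Put
\[
\mathcal Y_T=\epsilon^2\int_0^TG(\gamma_t)\,dt+p\cdot(\gamma_T-\gamma_0).
\]

\begin{theorem}\label{thm:laplace}
For each $\varrho_0>0$ there are $C,\epsilon_0>0$ such that, for $\varrho\le\varrho_0$, $\epsilon\le\epsilon_0$ and all $T\ge0$,
\[
\Big|\log\E\big[e^{\mathcal Y_T}\,\big|\,\eta>T\big]-\epsilon^2T\Lambda(G,p)\Big|\le C\varrho+C(\varrho\epsilon^{2+a}+\epsilon^4)(1+T).
\]
\end{theorem}

Let $\mu_T=T^{-1}\int_0^T\delta_{\gamma_t}\,dt$ be the occupation measure of the phase on $\mathcal S$. Let $\Omega_T=(\gamma_T-\gamma_0)/(\epsilon^2T)$ be its rescaled rotation rate.

\begin{corollary}\label{cor:phase}
The following hold under $\PP(\cdot\mid\eta>T)$.
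\begin{itemize}
\item[(i)] As $\epsilon\to0$ and $\epsilon^2T\to\infty$, the pair $(\mu_T,\Omega_T)$ satisfies a large deviation principle, in the weak topology, with speed $\epsilon^2T$ and good rate function
\[
\Lambda^*(\mu,\Omega)=\sup_{G,p}\{\mu(G)+p\cdot\Omega-\Lambda(G,p)\}.
\]
\item[(ii)] Let $\varrho(G,p)\le1$, and put
\[
\mathcal Z_T=\mu_T(G)-P_*(G)+p\cdot(\Omega_T-P_*(\mathcal V)).
\]
For small $\epsilon$, all $T>0$ and $C\epsilon^a\le\delta\le1$,
\[
\PP(|\mathcal Z_T|>\delta\mid\eta>T)\le C\exp(-c\delta^2\epsilon^2T).
\]
\item[(iii)] If $\epsilon^2T\to\infty$ and $\epsilon^{2+2a}T\to0$, then $\epsilon\sqrt T\,\mathcal Z_T$ converges in law to a centered Gaussian of variance $\partial_\lambda^2\Lambda(\lambda G,\lambda p)|_{\lambda=0}$.
\end{itemize}
\end{corollary}

\begin{rem}
Let $T=\exp(c_0\epsilon^{-2})$ with $0<c_0<\J(\kappa)$. By (ii), \eqref{upper} and \eqref{tail},
\[
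\epsilon^2\log\PP\big(\eta\le T\text{ or }|\mathcal Z_T|>C\epsilon^a\big)\longrightarrow c_0-\J(\kappa).
\]
If $c_0>\J(\kappa)$, then $\PP(\eta\le T)\to1$. In particular, the constant $C_\delta$ of \cite[Theorem 6.1]{M} can be any positive number below $\J(\kappa)/2$, independently of $\delta$. The additional time regularity and Hilbert--Schmidt assumptions made there are not needed.
\end{rem}

\subsection{Proof of Theorem \ref{thm:laplace}}

We use the following standard consequences of the Krein--Rutman theorem, Schauder estimates and the implicit function theorem. The eigenvalue $\Lambda$ is algebraically simple, with a positive eigenfunction $\phi\in C^{2,a}(\mathcal S)$ of mean one. The pair $(\Lambda,\log\phi)\in\R\times C^{2,a}$ depends analytically on $(G,p)\in C^{0,a}\times\R^m$.

This pair vanishes at the origin, and the set $\{\varrho\le\varrho_0\}$ is compact and convex in $C^{0,a}\times\R^m$. Therefore $S(\alpha)=p\cdot\alpha+\log\phi(\alpha)$ satisfies
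\begin{equation}\label{HJ}
\mathcal DS+\tfrac12\nabla S\cdot\mathcal H\nabla S+G=\Lambda,\qquad|\Lambda|+\norm{\log\phi}_{C^{2,a}}\le C\varrho.
\end{equation}

Consider one step $[0,\tau]$, from coordinates $(\alpha,x)$ with $\norm x<\kappa$ to $(\alpha',x')$. Let $\zeta$ be the stochastic convolution. Choose $\kappa_1\in(0,\kappa)$ so small that the amplitude cannot reach $\kappa$ during the step if $\norm x,\norm\zeta\le\kappa_1$. Let $\mathcal G=\{\norm\zeta\le\kappa_1\}$, so that $\PP(\mathcal G^c)\le Ce^{-c/\epsilon^2}$.

On $\mathcal G$ the coordinates are defined throughout the step, and the phase moves by less than $1$. Apply this at the successive times at which the phase has moved a further unit distance. By the strong Markov property,
\begin{equation}\label{excursion}
\PP(\Xi\ge j)\le(Ce^{-c/\epsilon^2})^j,\qquad\text{where }\Xi=\sup_{t\le\tau\wedge\eta}|\beta_t-\beta_0|.
\end{equation}
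So every fixed exponential moment of $\Xi$ is bounded for small $\epsilon$.

We work with the corrected phase $\vartheta(\alpha,x)=\alpha+\mathfrak q_\alpha(x)$.

\begin{lemma}\label{lem:moments}
Let $Z=\vartheta(\alpha',x')-\vartheta(\alpha,x)$ and $r=\norm x+\epsilon$. Then $|Z|\le C(\norm x+\norm\zeta)$ on $\mathcal G$, and
\[
\E[Z;\mathcal G]=\epsilon^2\tau\mathcal V(\alpha)+O(r^3),\qquad\E[Z\otimes Z;\mathcal G]=\epsilon^2\tau\mathcal H(\alpha)+O(r^3).
\]
\end{lemma}
\begin{proof}
The first bound follows from Lemma \ref{lem:step}. Expand the equation for $d(\alpha,w)$ to second order, using $\langle\varphi_{\alpha,jk},\psi^i_\alpha\rangle=-\langle\varphi_{\alpha,j},\psi^i_{\alpha,k}\rangle$. This gives $d=\psi_\alpha w+Q_\alpha(w)-\mathfrak q_\alpha(w)+O(\norm w^3)$. By \eqref{Vlip}, $\mathfrak q_\alpha$ is Lipschitz in $\alpha$, and $\mathfrak q_\alpha\circ\Pi_\alpha=\mathfrak q_\alpha$. Hence
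\begin{equation}\label{thetaexp}
\vartheta(\chi(\alpha,w))=\alpha+\psi_\alpha w+Q_\alpha(w)+O(\norm w^3).
\end{equation}
Also, $w_t=u_t-\varphi_\alpha$ satisfies, for $t\le\tau$,
\begin{equation}\label{psiw}
\psi_\alpha(w_t-w_0)=\int_0^t\mathfrak n_\alpha(w_q)\,dq+\epsilon\int_0^t\psi_\alpha B(u_q)\,dW_q+O(\norm w^3).
\end{equation}

We claim that for all $y\in H$ and $t\le\tau$,
\begin{equation}\label{identity}
Q_\alpha(U_\alpha(t)y)+\int_0^t\mathfrak n_\alpha(U_\alpha(q)y)\,dq-Q_\alpha(y)=0.
\end{equation}
If $\psi_\alpha y=0$, this follows from the definition of $\mathfrak q_\alpha$. For any small $y$, \eqref{thetaexp} and \eqref{psiw} show that the left side is, up to $O(\norm y^3)$, the increment of $\vartheta$ along the noiseless solution started from $\varphi_\alpha+y$. Compute the same increment in the coordinates $\chi(\alpha,y)$ of the starting point, where the first case applies. It is then seen to be $O(\norm y^3)$. A quadratic form that is $O(\norm y^3)$ vanishes, which proves \eqref{identity}.

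Return to the noisy solution. Gronwall's inequality gives $\norm w\le C(\norm x+\norm\zeta)$ for every outcome. Let
\[
\ell^0_t=U_\alpha(t)x+\epsilon\int_0^tU_\alpha(t-q)B(\varphi_\alpha)\,dW_q.
\]
By \eqref{wl} and the version of \eqref{HS} for $U_\alpha$, we have $\E\norm{w_t-\ell^0_t}^2\le Cr^4$. Since $\PP(\mathcal G^c)$ is exponentially small, \eqref{thetaexp} and \eqref{psiw} give
\[
\E[Z;\mathcal G]=\E\Big[Q_\alpha(\ell^0_\tau)+\int_0^\tau\mathfrak n_\alpha(\ell^0_t)\,dt\Big]-Q_\alpha(x)+O(r^3).
\]
The terms in $x$ cancel by \eqref{identity}. With $y_j=B(\varphi_\alpha)\mathsf e_j$, the It\^o isometry shows that the remaining terms equal
\[
\epsilon^2\sum_j\int_0^\tau\Big\{Q_\alpha(U_\alpha(t)y_j)+\int_0^t\mathfrak n_\alpha(U_\alpha(q)y_j)\,dq\Big\}\,dt.
\]
This is $\epsilon^2\tau\mathcal V(\alpha)$, again by \eqref{identity}. Finally, on $\mathcal G$, $Z$ differs from $\psi_\alpha\ell^0_\tau=\epsilon\psi_\alpha B(\varphi_\alpha)W_\tau$ by $O(r^2)$ in $L^2$. This gives the second moment.
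\end{proof}

Put $\nu=2+a$ and $\mathfrak d=\varrho\epsilon^\nu+\epsilon^4$, and define
\[
X=S(\vartheta(\alpha',x'))-S(\vartheta(\alpha,x))+\epsilon^2\int_0^\tau G(\gamma_t)\,dt-\epsilon^2\tau\Lambda.
\]
On $\mathcal G$ the variable $X$ is bounded, and Taylor's theorem gives
\[
e^X-1=\nabla S\cdot Z+\tfrac12Z\cdot(\nabla^2S)Z+\tfrac12(\nabla S\cdot Z)^2+\epsilon^2\tau(G-\Lambda)+O\big(\varrho(r+\norm\zeta)^\nu\big),
\]
with all coefficients evaluated at $\alpha$. Take expectations using Lemma \ref{lem:moments}. The terms of order $\epsilon^2$ cancel by \eqref{HJ}. As $\E[e^X;\mathcal G]$ is bounded away from zero,
\begin{equation}\label{onestep}
\big|\log\E[e^X;\mathcal G]\big|\le C_5\varrho\norm x^\nu+C\mathfrak d.
\end{equation}

We absorb the dependence on $x$ with two weights. Let $C_6=8C_5/7$, and put
\[
\omega_+(x)=e^{C_6\varrho\norm x^\nu},\qquad\omega_-(x)=e^{-C_6\varrho\norm x^\nu}\big(1-\kappa_1^{-4}\norm x^4\big)_+.
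\]
The second weight vanishes near the boundary of the tube. This allows a lower bound on the event of survival, however large $T$ is.

\begin{lemma}\label{lem:weights}
For small $\epsilon$ and $\norm x<\kappa$,
\begin{align*}
\E[e^X\omega_+(x');\eta>\tau]&\le e^{C\mathfrak d}\omega_+(x),\\
\E[e^X\omega_-(x');\eta>\tau]&\ge e^{-C\mathfrak d}\omega_-(x).
\end{align*}
\end{lemma}
\begin{proof}
On $\mathcal G$, \eqref{contract} gives $\norm{x'}^k\le\frac18\norm x^k+C\norm\zeta^k$ for $k=\nu$ and $k=4$. Hence
\[
\omega_+(x')\le e^{C_6\varrho\norm x^\nu/8}(1+C\varrho\norm\zeta^\nu)\quad\text{on }\mathcal G.
\]
By \eqref{onestep} and the choice of $C_6$, $\E[e^X\omega_+(x');\mathcal G]\le e^{C\mathfrak d}\omega_+(x)$. On $\{\eta>\tau\}$ we have $|X|\le C(1+\Xi)$. So $\mathcal G^c\cap\{\eta>\tau\}$ contributes $O(\epsilon^4)$, by \eqref{excursion} and the Cauchy--Schwarz inequality. Since $\omega_+\ge1$, the first bound follows.

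For the second bound we may assume that $\norm x<\kappa_1$, so that $\mathcal G\subset\{\eta>\tau\}$. On $\mathcal G$,
\[
\omega_-(x')\ge e^{-C_6\varrho\norm x^\nu/8}\big(1-\tfrac18\kappa_1^{-4}\norm x^4\big)\big(1-C\varrho\norm\zeta^\nu-C\norm\zeta^4\big).
\]
Multiply by $e^X$ and integrate over $\mathcal G$. The last factor contributes at least $\E[e^X;\mathcal G]-C\mathfrak d$. By \eqref{onestep}, this is at least $\exp(-C_5\varrho\norm x^\nu-C\mathfrak d)$ for small $\epsilon$, which gives the claim.
\end{proof}

Let $n=\lfloor T/\tau\rfloor$, and iterate Lemma \ref{lem:weights} over $n$ steps by the Markov property. On $\{\eta>n\tau\}$ the variables $X$ sum to $\mathcal Y_{n\tau}-\epsilon^2n\tau\Lambda+O(\varrho)$. Since $\omega_\pm(0)=1$ and $\omega_-\le1\le\omega_+$, we obtain
\begin{align*}
\log\E[e^{\mathcal Y_{n\tau}};\eta>n\tau]&\le\epsilon^2n\tau\Lambda+C\varrho+Cn\mathfrak d,\\
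\log\E[e^{\mathcal Y_{n\tau}};\eta>n\tau,\ \norm{v_{n\tau}}<\kappa_1]&\ge\epsilon^2n\tau\Lambda-C\varrho-Cn\mathfrak d.
\end{align*}

It remains to include the interval $[n\tau,T]$. On $\{\eta>T\}$ we have $|\mathcal Y_T-\mathcal Y_{n\tau}|\le C\varrho(1+\Xi)$, where $\Xi$ now refers to the step that starts at $n\tau$. For the upper bound, \eqref{excursion} and Jensen's inequality bound the conditional expectation of $e^{C\varrho(1+\Xi)}$ by $e^{C'\varrho}$. For the lower bound, restrict to the event $\mathcal G$ of that step. It has conditional probability at least $1-\epsilon^4$, and on it there is no exit and $\Xi\le1$. Therefore
\[
\big|\log\E[e^{\mathcal Y_T};\eta>T]-\epsilon^2T\Lambda\big|\le C\varrho+C\mathfrak d(1+T).
\]
The case $\varrho=0$ reads $|\log\PP(\eta>T)|\le C\epsilon^4(1+T)$. Subtracting proves the theorem. \qed

\subsection{Proof of Corollary \ref{cor:phase}}

(i) We use \cite[Corollary 4.6.14]{DZe}: an exponentially tight family on a locally convex Hausdorff space, whose limiting logarithmic moment generating function is finite and Gateaux differentiable, satisfies the large deviation principle with the Legendre transform as good rate function.

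Take the product of $\R^m$ with the signed measures on $\mathcal S$, with the topology induced by Lipschitz test functions. On probability measures this is the weak topology. Since $\mathcal Y_T=\epsilon^2T(\mu_T(G)+p\cdot\Omega_T)$, Theorem \ref{thm:laplace} identifies the limiting function as $\Lambda$, which is analytic. Exponential tightness follows from the compactness of $\mathcal S$ and the finiteness of $\Lambda(0,\cdot)$.

(ii) Integrating \eqref{HJ} against $P_*$ gives
\[
\Lambda(G,p)=P_*(G)+p\cdot P_*(\mathcal V)+O(\varrho^2).
\]
Apply Theorem \ref{thm:laplace} to $\pm(\lambda G,\lambda p)$ with $0<\lambda\le1$. Chernoff's inequality gives
\[
\PP(|\mathcal Z_T|>\delta\mid\eta>T)\le C\exp\big(-\epsilon^2T(\lambda\delta-C\lambda^2-C\lambda\epsilon^a-C\epsilon^2)\big).
\]
Take $\lambda$ to be a small multiple of $\delta$. The claim follows once $\delta$ exceeds a large multiple of $\epsilon^a$.

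(iii) Apply Theorem \ref{thm:laplace} to $\lambda(\epsilon^2T)^{-1/2}(G,p)$ for fixed $\lambda\in\R$. The error is $O((\epsilon^2T)^{-1/2}+\epsilon^{1+a}\sqrt T+\epsilon^4T)$, which tends to zero. Expanding $\Lambda$ to second order at the origin shows that the moment generating functions converge to that of the stated Gaussian. \qed

\end{document}
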